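\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\mj}{\langle\mathcal J\rangle}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Multivariate wavelet Whittle estimation in growing dimension}
\author{Claude}
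\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recordings with long-range dependence often have hundreds of components, whereas the theory of joint Whittle estimation keeps the dimension $p$ fixed. We give non-asymptotic bounds for the multivariate wavelet Whittle estimator of Achard and Gannaz that allow $p$ to be a constant fraction of the number $n$ of wavelet coefficients. After an explicit phase correction, all the memory parameters and long-run correlations are estimated within $2^{-j_0\beta}+\sqrt{\log(2p)/n}+p/n$, where $j_0$ is the finest scale and $\beta\leq2$ is the short-memory regularity. We show that the term $p/n$ is a true bias, and that $p=o(\sqrt n)$ is the threshold for a centred Gaussian limit. The correction is needed even when $p=2$, since the rate previously stated for the uncorrected estimator fails for $\beta>1$. We also determine the minimax rates. The one for the long-run covariance contains a logarithmic factor that no estimator can remove.
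\end{abstract}

\section{Introduction}

Long-range dependence is a common feature of data in finance, geophysics and neuroscience. For a single series it is summarised by a memory parameter, which semiparametric methods estimate from the low frequencies alone. The local Whittle estimator was analysed by \citet{R95}, and its wavelet version, which also handles nonstationary series, by \citet{MRT08}. With $N$ observations and a short-memory part of regularity $\beta$, the best possible rate is $N^{-\beta/(1+2\beta)}$ \citep{GRS}.

When $p$ series are recorded together, one estimates a vector $d$ of memory parameters and a long-run covariance matrix $\Omega$. Joint Fourier procedures go back to \citet{L99} and \citet{S07}. \citet{AG16} introduced the multivariate wavelet Whittle (MWW) estimator. Their main result, Theorem~6, concerns a fixed $p$. With $j_0$ the finest scale and $r_N=2^{-j_0\beta}+N^{-1/2}2^{j_0/2}$, it states the rate $r_N$ for $d$ and the rate $\log(N)r_N$ for $\Omega$, provided $\log(N)^2r_N\to0$. Asymptotic normality was then studied by \citet{G23}, and general phases by \citet{AG24}. Fourier counterparts are in \citet{DP19} and \citet{BKP20}. The dimension is fixed in all these works, although the application in \citet{AG16} already has $274$ channels.

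In high dimension the closest work is \citet{BDP23}, which gives non-asymptotic bounds for sparse long-run covariance and precision matrices. The memory parameters are estimated there one at a time. Remark~2.2 of that paper explains the obstacle to joint estimation: controlling the log-determinant in the Whittle criterion costs factors of $p$. To our knowledge, no rate is available for a joint estimator when $p$ grows.

The present work provides one. Theorem~\ref{thm:main} covers the global minimiser of the MWW criterion over $\R^p$, for $p$ up to a constant fraction of the number $n$ of wavelet coefficients. This range is the largest possible in order, since the criterion is identically $-\infty$ when $p>n$. The bound contains a new term $p/n$, which we show to be present by computing its constant in an example. The proof never compares the value of the log-determinant with its limit. It confines each coordinate of the minimiser by means of Schur complements, and then compares Hessians.

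The analysis also settles three points in fixed dimension. First, the condition $\log(N)^2r_N\to0$ can be dropped, as \citet{AG16} expected. Second, the factor $\log(N)$ in the rate for $\Omega$, which they also expected to be removable, is unavoidable, although it disappears for correlations. Third, for $\beta>1$ the MWW estimator has a bias of order $2^{-j_0}$, so that their Theorem~6 does not hold as stated in that range. We give a correction that reaches the rate $r_N$ for every $\beta\leq2$.

Section~\ref{sec:model} describes the model and Section~\ref{sec:ww} the estimators. The upper and lower bounds are stated in Section~\ref{sec:main}. Section~\ref{sec:ex} exhibits the two biases on Gaussian examples. The proofs are in the appendices.

\section{The semiparametric framework in growing dimension}\label{sec:model}

For a vector $u$, we write $|u|_2$ and $|u|_\infty$ for the usual norms, and functions of $u$ act coordinatewise. For a matrix $A$, $\|A\|$ is the spectral norm, $\|A\|_F$ the Frobenius norm, $\|A\|_\infty$ the largest absolute row sum, $|A|_{\max}$ the largest absolute entry, and $\dg(A)$ the vector of diagonal entries. The symbols $\circ$ and $\preceq$ denote the Hadamard product and the order of symmetric matrices, and $\mathbf 1$ is the vector of ones.

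We observe $X(1),\dots,X(N)$ from an $\R^p$-valued process. Let $\Delta$ be the difference operator and $M$ the number of vanishing moments of the wavelet introduced below.
\begin{description}
\item[(M1)] The process $\Delta^MX$ is centred and covariance stationary, with spectral density $|1-e^{-\ii\lambda}|^{2M}f(\lambda)$, where
\[
f(\lambda)=\frac1{2\pi}\diag\big((1-e^{-\ii\lambda})^{-d^0}\big)\,S(\lambda)\,\diag\big((1-e^{\ii\lambda})^{-d^0}\big),\qquad \lambda\in[-\pi,\pi].
\]
\item[(M2)] There are a real symmetric matrix $\Omega$ and constants $\kappa>1$, $L>0$ and $0<\beta\leq2$ such that $\kappa^{-1}I_p\preceq\Omega\preceq\kappa I_p$ and $\|S(\lambda)-\Omega\|\leq L|\lambda|^\beta$.
\end{description}
The parameters of interest are the memory vector $d^0\in\R^p$, the long-run covariance $\Omega$, and the long-run correlations $\rho_{\ell m}=\Omega_{\ell m}/\sqrt{\Omega_{\ell\ell}\Omega_{mm}}$. We put $\beta'=\min(\beta,1)$.

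\subsection{Examples of processes}

In the model of \citet{AG16}, $S=\Omega\circ f^S$ with $\Omega$ positive definite and $f^S_{\ell m}(\lambda)=1+O(|\lambda|^\beta)$. For fixed $p$ this implies (M2).

In any dimension, the ARFIMA$(0,d^0,0)$ process has $S\equiv\Omega$, so that $\beta=2$. More generally, let $X$ be obtained by fractional integration of $\sum_{k\geq0}B_k\zeta(t-k)$, with $\zeta$ a standard white noise. Then (M2) holds with $\beta=1$, uniformly in $p$, if $\sum_k(1+k)\|B_k\|$ and $\|(\sum_kB_k)^{-1}\|$ are bounded.

\section{Multivariate wavelet Whittle estimation}\label{sec:ww}

We first fix the wavelet setting. We then expand the wavelet covariance to second order, and use the expansion to correct the MWW estimator.

\subsection{The wavelet analysis}

Let $\phi,\psi$ be real square-integrable functions, and write $\hat\psi(\xi)=\int\psi(t)e^{-\ii\xi t}dt$. The assumptions are those of \citet{MRT07} and \citet{AG16}.
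\begin{description}
\item[(W1)] For an integer $T\geq1$, $\phi$ is supported in $[-T,0]$ and $\psi$ in $[0,T]$. Moreover $\int\phi=\int\psi^2=1$.
\item[(W2)] $\sup_\xi|\hat\psi(\xi)|(1+|\xi|)^\alpha<\infty$ for some $\alpha>1$.
\item[(W3)] $\psi$ has $M\geq1$ vanishing moments.
\item[(W4)] $\sum_kk^l\phi(\cdot-k)$ is a polynomial of degree $l$ for $l=0,\dots,M-1$.
\item[(W5)] $d^0\in[d_-,d_+]^p$, where $(1+\beta)/2-\alpha<d_-\leq d_+\leq M$.
\end{description}
Assumptions (M1), (M2) and (W1)--(W5) are in force throughout. The letters $c$ and $C$ denote positive constants that depend only on $\phi$, $\psi$ and the constants in the assumptions being used. Except in Theorem~\ref{thm:fixed} and its proof, \emph{they do not depend on $p$}. The same holds for the constants implied by $O(\cdot)$ and $\asymp$. For matrices, $O(\cdot)$ refers to the spectral norm.

The wavelet coefficients are the vectors
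\[
W_{j,k}=\int\sum_{l\in\Z}X(l)\phi(t-l)\,2^{-j/2}\psi(2^{-j}t-k)\,dt .
\]
They are computable from the data for $0\leq k<n_j:=\max(0,\lfloor2^{-j}(N-T+1)-T+1\rfloor)$. We use the scales $j_0\leq j\leq j_1$, where $1\leq j_0<j_1$ and $n_{j_1}\geq1$. Sums over $j$ run over these scales. Put $J=j_1-j_0$ and
\begin{gather*}
n=\sum_jn_j,\qquad w_j=\frac{n_j}n,\qquad \mj=\sum_jjw_j,\qquad t_j=(j-\mj)\log2,\\
v=\sum_jw_jt_j^2,\qquad \tau_0=\sum_jw_j2^{-j},\qquad \tau_1=\sum_jw_jt_j2^{-j}.
\end{gather*}
Note that $\sum_jw_jt_j=0$. If $n_j\geq1$ then $n_j\leq2^{-j}(N-T+1)\leq(1+T)n_j$. Hence, with constants depending on $T$ only,
\begin{equation}\label{eq:w}
n\asymp N2^{-j_0},\qquad w_j\asymp2^{-(j-j_0)},\qquad \mj-j_0\asymp1,\qquad v\asymp1,\qquad \tau_0\asymp-\tau_1\asymp2^{-j_0}.
\end{equation}
For the last relation, use $\tau_1=\sum_{j<j'}w_jw_{j'}(t_{j'}-t_j)(2^{-j'}-2^{-j})$.

\subsection{Spectral approximation of wavelet coefficients}

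Let $\Lambda_j(d)=\diag(2^{jd})$ and let $I(j)=\sum_{k=0}^{n_j-1}W_{j,k}W_{j,k}^\top$ be the scalogram. Define
\[
Y_{j,k}=\Lambda_j(d^0)^{-1}W_{j,k},\qquad \Sigma_j=\frac1{n_j}\sum_{k=0}^{n_j-1}Y_{j,k}Y_{j,k}^\top,\qquad V_j=\Sigma_j-\E\Sigma_j .
\]
The function $K(s)=(2\pi)^{-1}\int|\xi|^{-s}|\hat\psi(\xi)|^2d\xi$ is positive and smooth on $(1-2\alpha,2M+1)$. Set
\[
g_0(a,a')=\cos\frac{\pi(a-a')}2\,K(a+a'),\qquad
g_1(a,a')=\frac{a-a'}2\,\sin\frac{\pi(a-a')}2\,K(a+a'-1),
\]
with the convention that $g_1\equiv0$ if $\beta\leq1$. Let $G$ and $G_1$ be the matrices with entries $\Omega_{\ell m}g_0(d^0_\ell,d^0_m)$ and $\Omega_{\ell m}g_1(d^0_\ell,d^0_m)$.

\begin{prop}\label{prop:cov}
There is a constant $\kappa_0\geq1$ such that $\kappa_0^{-1}I_p\preceq G\preceq\kappa_0I_p$. Moreover $\|G_1\|\leq C$ and
\[
\|\E\Sigma_j-G-2^{-j}G_1\|\leq C2^{-j\beta}.
\]
The covariance matrix of the stacked vector $(Y_{j,k})_{0\leq k<n_j}\in\R^{pn_j}$ has spectral norm at most $C$.
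\end{prop}

The term $2^{-j}G_1$ comes from the second-order part of the phase, which \citet{S07} retains in the Fourier setting. It is missing from Propositions~1 and~2 of \citet{AG16}. Their proof drops the product $\sin(\pi\sgn(\lambda)(d_\ell-d_m)/2)\sin(\lambda(d_\ell-d_m)/2)$ by a parity argument, but this product is even in $\lambda$.

\subsection{The estimator and its phase correction}

The MWW estimator $\hat d$ of \citet{AG16} minimises over $\R^p$ the criterion
\[
R(d)=\log\det\hat G(d)+2\log(2)\mj\sum_{\ell=1}^pd_\ell,\qquad
\hat G(d)=\frac1n\sum_j\Lambda_j(d)^{-1}I(j)\Lambda_j(d)^{-1},
\]
and $\hat\Omega_{\ell m}=\hat G_{\ell m}(\hat d)/g_0(\hat d_\ell,\hat d_m)$.

Let $P=G^{-1}\circ G$ and $Q=I_p+P$. By the Schur product theorem, $Q\succeq I_p$. We shall see that $\hat d-d^0$ is close to the sum of a centred term $Z$ and a phase bias $b$, given by
\[
Z=\frac1vQ^{-1}\dg\Big(G^{-1}\sum_jw_jt_jV_j\Big),\qquad b=\frac{\tau_1}vQ^{-1}\dg(G^{-1}G_1).
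\]
With $\hat P=\hat G(\hat d)^{-1}\circ\hat G(\hat d)$, we estimate $b$ by
\[
\hat b=\frac{\tau_1}v(I_p+\hat P)^{-1}\Big(\sum_m\hat P_{\ell m}\,\frac{g_1}{g_0}(\hat d_\ell,\hat d_m)\Big)_{1\leq\ell\leq p}.
\]
The corrected estimators are
\[
\tilde d=\hat d-\hat b,\qquad
\tilde\Omega_{\ell m}=\frac{\hat G_{\ell m}(\tilde d)}{(g_0+\tau_0g_1)(\tilde d_\ell,\tilde d_m)},\qquad
\tilde\rho_{\ell m}=\frac{\tilde\Omega_{\ell m}}{(\tilde\Omega_{\ell\ell}\tilde\Omega_{mm})^{1/2}} .
\]
They require no further optimisation. An estimator is set to zero when its formula is undefined.

If $\beta\leq1$, then $(\tilde d,\tilde\Omega)=(\hat d,\hat\Omega)$. Our assumptions remain true when $\beta$ is replaced by $\beta'$ and $L$ by $\pi L$. Hence every bound below for $(\tilde d,\tilde\Omega)$ also holds for $(\hat d,\hat\Omega)$, with $\beta'$ in place of $\beta$.

\section{Main results}\label{sec:main}

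\subsection{Additional conditions}

In fixed dimension we only need the variance condition of \citet{AG16}.

\medskip\noindent\textbf{Condition (C).} For all $\ell,m$, the ratio $\Var(I_{\ell m}(j))/(n_j2^{2j(d^0_\ell+d^0_m)})$ is bounded in $N$ and $j$.

\medskip\noindent In growing dimension we replace it by a sub-Gaussian linear representation.

\medskip\noindent\textbf{Condition (S).} All the variables $\Delta^MX_\ell(t)$ lie in the closed linear span, in $L^2$, of independent variables $\zeta_1,\zeta_2,\dots$ with mean $0$, variance $1$ and $\E\exp(\zeta_i^2/\sigma^2)\leq2$.

\medskip\noindent Gaussian processes satisfy (S) with $\sigma=2$, and (S) implies (C) by \eqref{eq:hw} below. Two further conditions serve for the coordinatewise bounds.

\medskip\noindent\textbf{Condition (H).} $\|Q^{-1}\|_\infty\leq h$.

\medskip\noindent\textbf{Condition (P).} $|\cos(\pi(d^0_\ell-d^0_m)/2)|\geq\kappa^{-1}$ for all $\ell,m$.

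\medskip Condition (P) keeps the denominator of $\hat\Omega$ away from zero. For fixed $p$ it says that no difference $d^0_\ell-d^0_m$ is an odd integer.

Condition (H) always holds with $h=\sqrt p$, so it is no restriction for fixed $p$. It holds with $h$ independent of $p$ in each of the following cases.
\begin{itemize}
\item $G_{\ell m}(G^{-1})_{\ell m}\leq0$ for $\ell\neq m$, that is, marginal and partial correlations in $G$ never have opposite signs. Since $Q\mathbf 1=2\cdot\mathbf 1$, diagonal dominance gives $h=1/2$.
\item The condition number of $G$ is at most $\kappa_1<3$. Then $P_{\ell\ell}\geq1$ and $\|P\|_\infty\leq\kappa_1$, so diagonal dominance gives $h=1/(3-\kappa_1)$.
\item $\Omega$ is banded with bounded bandwidth. Then $Q$ is banded with spectrum in $[1,1+\kappa_0^2]$, and the entries of $Q^{-1}$ decay geometrically away from the diagonal \citep{DMS}.
\end{itemize}

\subsection{Convergence}

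We begin with the setting of Theorem~6 of \citet{AG16}.

\begin{thm}\label{thm:fixed}
Let the process $X$ be fixed and satisfy (C). If $r_N=2^{-j_0\beta}+N^{-1/2}2^{j_0/2}\to0$, then $R$ has a unique minimiser with probability tending to one, and
\[
\hat d-d^0=b+O_\P(r_N).
\]
Under (P), $\tilde d-d^0=O_\P(r_N)$ and $\tilde\rho-\rho=O_\P(r_N)$. If also $j_0r_N\to0$, then $\tilde\Omega-\Omega=O_\P(j_0r_N)$.
\end{thm}

The next theorem is our main result.

\begin{thm}\label{thm:main}
Assume (S). There are constants $\eta\in(0,1/8]$, $c$ and $C$, independent of $p$, $N$, $j_0$ and $j_1$, with the following property. Let $x\geq1$, suppose that
\begin{equation}\label{eq:dim}
2^{-j_0}\leq c,\qquad (p+x)\,2^{(1-\eta)J}\leq c\,n,
\end{equation}
and put
\[
r=2^{-j_0\beta}+\sqrt{\frac{x+\log p}n}+\frac pn .
\]
Then, with probability at least $1-4e^{-x}$, the following statements hold.
\begin{enumerate}
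\item[(i)] $R$ attains its minimum on $\R^p$, and every minimiser satisfies
\[
p^{-1/2}|\hat d-d^0|_2\leq C\Big(2^{-j_0\beta'}+\sqrt{\frac xn}+\frac pn\Big).
\]
\item[(ii)] Under (H), the minimiser is unique, $|Z|_\infty\leq C\sqrt{(x+\log p)/n}$, and
\begin{equation}\label{eq:lin}
|\hat d-b-d^0-Z|_\infty\leq C\Big(2^{-j_0\beta}+\frac{p+x}n\Big).
\end{equation}
\item[(iii)] Under (H) and (P), inequality \eqref{eq:lin} holds with $\tilde d$ in place of $\hat d-b$, and
\[
|\tilde d-d^0|_\infty\leq Cr,\qquad |\tilde\rho-\rho|_{\max}\leq Cr .
\]
If also $j_0r\leq1$, then $|\tilde\Omega-\Omega|_{\max}\leq Cj_0r$.
\end{enumerate}
In (ii) and (iii) the constants $c$ and $C$ also depend on $h$.
\end{thm}

Since $2^J\asymp n/n_{j_1}$, the second condition in \eqref{eq:dim} follows from $p+x\leq c'n$, with $c'$ small, whenever $J$ is bounded or $n_{j_1}\geq p+x$. For such scales and $j_0\to\infty$, the MWW estimator of $d^0$ is therefore consistent as soon as $p=o(n)$. If all available scales are used, the condition allows $p+x\leq c'n^\eta$.

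We now balance the terms of $r$. Put
\[
r_N^*=\big(\log(2p)/N\big)^{\beta/(1+2\beta)}.
\]

\begin{cor}\label{cor:rate}
Assume (S), (H) and (P). Take $2^{j_0}\asymp(N/\log(2p))^{1/(1+2\beta)}$ and $J$ bounded. If $p=O(N^{\beta/(1+2\beta)})$, then, uniformly over the processes satisfying the assumptions,
\[
|\tilde d-d^0|_\infty+|\tilde\rho-\rho|_{\max}=O_\P(r_N^*),\qquad
|\tilde\Omega-\Omega|_{\max}=O_\P\big(r_N^*\log(1/r_N^*)\big).
\]
The same bounds hold for every $p\geq2$ with $\log p=o(N)$, and without (H), if each entry is estimated by applying the procedure to a pair of components containing its indices.
\end{cor}

The rates for $d^0$ and $\Omega$ are minimax.

\begin{thm}\label{thm:lower}
Fix the constants of the assumptions, with $h\geq1/2$ and $d_-\leq0<d_+$. Let $\mathcal P_p$ be the set of laws of $p$-dimensional Gaussian processes satisfying (M1), (M2), (W5), (H) and (P). Suppose that $\log p=o(N)$. There is $c>0$ such that, for large $N$ and all estimators $\check d$ and $\check\Omega$,
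\[
\sup_{\P\in\mathcal P_p}\P\big(|\check d-d^0|_\infty\geq cr_N^*\big)\geq\frac1{10},\qquad
\sup_{\P\in\mathcal P_p}\P\big(|\check\Omega-\Omega|_{\max}\geq cr_N^*\log(1/r_N^*)\big)\geq\frac1{10}.
\]
\end{thm}

For $p=1$ the first rate is due to \citet{GRS}, and our proof uses their type of alternative; see also \citet{So09}. For fixed $p$ the second rate is $\log(N)N^{-\beta/(1+2\beta)}$. A logarithm of the same origin appears in the limit law of Fourier estimators of $\Omega$ \citep{BKP20} and in tail estimation \citep{HW84}.

The expansion \eqref{eq:lin} also extends asymptotic normality to growing dimension.

\begin{cor}\label{cor:clt}
Let $X$ be Gaussian and satisfy (H) and (P). Suppose that $\sqrt n\,2^{-j_0\beta}\to0$, $p2^{(1-\eta)J}=o(n)$ and $p=o(\sqrt n)$. For any sequence of indices $\ell$, the sequence $n\Var(Z_\ell)$ is bounded. Along any subsequence where it tends to $s^2$, the variable $\sqrt n(\tilde d_\ell-d^0_\ell)$ converges in law to $\mathcal N(0,s^2)$.
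\end{cor}

\section{Two Gaussian examples}\label{sec:ex}

In this section $X$ is a Gaussian ARFIMA$(0,d^0,0)$ process and $\beta=2$.

\subsection{The bias due to the phase}

\begin{prop}\label{prop:phase}
Let $p=2$, $\Omega_{12}\neq0$ and $0<|d^0_1-d^0_2|<1$. Then $b_1=b_2\asymp2^{-j_0}$, with constants depending on $\Omega$ and $d^0$. In particular, for $2^{j_0}\asymp N^{1/5}$ the error of $\hat d$ has exact order $N^{-1/5}$ in probability, while $\tilde d-d^0=O_\P(N^{-2/5})$.
\end{prop}

Theorem~6 and Corollary~7 of \citet{AG16} would give the rate $N^{-2/5}$ for $\hat d$ here. Their rates are valid for $\beta\leq1$, by Theorem~\ref{thm:fixed}.

\subsection{The bias due to the dimension}

For a scalar $d$, let
\[
a_1(k)=\frac{2^{1/2-d}}{2\pi}\int e^{\ii k\xi}|\xi|^{-2d}\,\overline{\hat\psi(\xi)}\,\hat\psi(2\xi)\,d\xi,\qquad
\gamma_d=\frac{\sum_{k\in\Z}a_1(k)^2}{4\log(2)K(2d)^2}.
\]
The real numbers $a_1(k)$ are the limiting covariances between two adjacent scales.

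\begin{prop}\label{prop:pn}
Let $\Omega=I_p$ and $d^0=d\mathbf 1$, where $d\in(3/2-\alpha,M]$ is not an integer, and let $J=1$. Suppose that $p\to\infty$, $p/n\to0$ and $2^{-2j_0}=o(p/n)$. Then $\gamma_d>0$ and
\[
\hat d_1-d=Z_1-\big(\gamma_d+o_\P(1)\big)\frac pn .
\]
The same expansion holds for $\tilde d_1$.
\end{prop}

Since $Z_1$ is centred with variance $O(1/n)$, the term $p/n$ cannot be removed from the bound on $|\tilde d-d^0|_\infty$, and the condition $p=o(\sqrt n)$ in Corollary~\ref{cor:clt} cannot be weakened. This is an incidental parameter bias in the sense of \citet{NS48}. The same threshold is familiar for exponential families \citep{P88}. Here the bias arises from estimating $G$ with coefficients that are correlated across scales.

\section*{Conclusion}

Joint wavelet Whittle estimation of the memory parameters is consistent as long as $p=o(n)$. After a phase correction, it is rate optimal for $p=O(N^{\beta/(1+2\beta)})$, and for Gaussian data it has a centred normal limit when $p=o(\sqrt n)$ and the short-memory bias is negligible. Several questions remain. Assumption (M2) excludes strong common factors, we have not shown that (H) is necessary, and the choice of $j_0$ requires knowledge of $\beta$. It would also be useful to remove the bias $p/n$ while keeping a joint estimator.

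\appendix

\section{Proof of Proposition~\ref{prop:cov}}\label{app:cov}

Let $H_j$ be the transfer function of the wavelet filter at scale $j$. We use three facts from \citet[Section~3, Propositions~1 and~3]{MRT07}. First, $W_{j,k}$ is a finite linear combination of the vectors $\Delta^MX(t)$, so it is centred. Second,
\begin{equation}\label{eq:covW}
\Cov(W_{j,k},W_{j',k'})=\int_{-\pi}^\pi e^{\ii\lambda(2^jk-2^{j'}k')}f(\lambda)H_j(\lambda)\overline{H_{j'}(\lambda)}\,d\lambda .
\end{equation}
Third, $|H_j(\lambda)-2^{j/2}\hat\phi(\lambda)\overline{\hat\psi(2^j\lambda)}|\leq C2^{j(1/2-\alpha)}|\lambda|^M$ for $|\lambda|\leq\pi$.

Put $U_j(\xi)=2^{-j/2}H_j(2^{-j}\xi)$ for $|\xi|\leq2^j\pi$, and $U_j(\xi)=0$ otherwise. Let $\chi(\xi)=|\xi|^M(1+|\xi|)^{-M-\alpha}$, so that $|\hat\psi|\leq C\chi$. For $|\xi|\leq2^j\pi$ the third fact reads
\[
|U_j(\xi)-\hat\phi(2^{-j}\xi)\overline{\hat\psi(\xi)}|\leq C\chi(\xi)\big(2^{-j}(1+|\xi|)\big)^{M+\alpha}.
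\]
The function $|\hat\phi|^2$ is smooth and even, so $|\hat\phi(\lambda)|^2=1+O(\lambda^2)$. As $M+\alpha>2\geq\beta$, we obtain for every real $\xi$
\begin{equation}\label{eq:U}
|U_j|\leq C\chi,\qquad \big||U_j|^2-|\hat\psi|^2\big|\leq C2^{-j\beta}(1+|\xi|)^\beta\chi^2,\qquad \lim_{j\to\infty}U_j=\overline{\hat\psi}.
\end{equation}

Write $\lambda=2^{-j}\xi$ and define
\[
\Xi_j(\xi)=2\pi|U_j(\xi)|^2\Lambda_j(d^0)^{-1}f(\lambda)\Lambda_j(d^0)^{-1},\qquad
D(\xi)=\diag\big(|\xi|^{-d^0}e^{-\ii\sgn(\xi)\pi d^0/2}\big).
\]
By \eqref{eq:covW}, $\Cov(Y_{j,k},Y_{j,k'})=(2\pi)^{-1}\int e^{\ii\xi(k-k')}\Xi_j(\xi)d\xi$. By (W5),
\[
\|D(\xi)\|^2\chi(\xi)^2\leq C\omega(\xi),\qquad\text{where }\omega(\xi)=(1+|\xi|)^{-2\alpha-2d_-},
\]
and $(1+|\xi|)^\beta\omega(\xi)$ is integrable.

For $|\lambda|\leq\pi$, the identity $1-e^{-\ii\lambda}=2\ii\sin(\lambda/2)e^{-\ii\lambda/2}$ gives
\[
\Lambda_j(d^0)^{-1}\diag\big((1-e^{-\ii\lambda})^{-d^0}\big)=D(\xi)\Big(I_p+\frac{\ii\lambda}2\diag(d^0)+O(\lambda^2)\Big).
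\]
Let $\Omega'=\frac\ii2(\diag(d^0)\Omega-\Omega\diag(d^0))$ if $\beta>1$, and $\Omega'=0$ otherwise. By (M2),
\[
\Xi_j=|U_j|^2D\big(\Omega+\lambda\Omega'+O(|\lambda|^\beta)\big)D^*\qquad\text{for }|\lambda|\leq\pi .
\]
In particular $\|\Xi_j\|\leq C\omega$. The stationary sequence $(Y_{j,k})_k$ has spectral density $(2\pi)^{-1}\sum_l\Xi_j(\cdot+2\pi l)$, whose norm is thus bounded by $C$. This proves the last assertion.

For $|\lambda|>\pi$ we have $\Xi_j=0$ and $\|\Omega+\lambda\Omega'\|\leq C|\lambda|^\beta$. With \eqref{eq:U}, it follows that for all $\xi\neq0$
\[
\big\|\Xi_j-|\hat\psi|^2D(\Omega+2^{-j}\xi\Omega')D^*\big\|\leq C2^{-j\beta}(1+|\xi|)^\beta\omega(\xi).
\]
The even parts of $e^{-\ii\sgn(\xi)s}$ and $\ii\xi e^{-\ii\sgn(\xi)s}$ are $\cos s$ and $|\xi|\sin s$. Therefore
\[
G=\frac1{2\pi}\int|\hat\psi|^2D\Omega D^*\,d\xi,\qquad G_1=\frac1{2\pi}\int\xi|\hat\psi|^2D\Omega'D^*\,d\xi .
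\]
Integration yields the expansion of $\E\Sigma_j$ and the bound on $\|G_1\|$. The formula for $G$ shows that $\kappa^{-1}\diag(K(2d^0))\preceq G\preceq\kappa\diag(K(2d^0))$, which gives $\kappa_0$. \qed

\section{Preliminary results}\label{app:prelim}

From now on $\nu=j-j_0$. Define
\[
\epsilon_\gamma=\sum_j2^{-\gamma\nu}\|\Sigma_j-G\|,\qquad \epsilon=\epsilon_{3/4},\qquad
\bar V_k=\sum_jw_jt_j^kV_j\quad(k=0,1),\qquad z=\dg(G^{-1}\bar V_1).
\]
Thus $Z=v^{-1}Q^{-1}z$.

\begin{prop}\label{prop:prob}
Assume (S). Let $0<\eta\leq1/8$, $x\geq1$ and $\vartheta=(p+x)/n$, and suppose that $\vartheta_1:=\vartheta2^{(1-\eta)J}\leq1$. With probability at least $1-4e^{-x}$,
\begin{gather*}
\epsilon_{2\eta}\leq C(\sqrt{\vartheta_1}+2^{-j_0\beta'}),\qquad \epsilon\leq C(\sqrt\vartheta+2^{-j_0\beta'}),\\
|z|_2\leq C\sqrt{px/n},\qquad |z|_\infty+|\bar V_0|_{\max}\leq C\sqrt{(x+\log p)/n},
\end{gather*}
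where $C$ may depend on $\eta$.
\end{prop}

\begin{proof}
We use the Hanson--Wright inequality \citep[Theorem~1.1]{RV13} in its moment form. For a finite vector $\zeta$ of variables as in (S), a matrix $A$ and $q\geq1$,
\[
\|\zeta^\top A\zeta-\tr A\|_{L^q}\leq C(\sqrt q\,\|A\|_F+q\|A\|).
\]
By (S), the stacked vector $(Y_{j,k})_k$ equals $\mathcal A_j\zeta$ for an operator $\mathcal A_j$ on $\ell^2$. Proposition~\ref{prop:cov} gives $\|\mathcal A_j\|\leq C$. For a $p\times p$ matrix $B$, $\tr(B\Sigma_j)$ is the quadratic form in $\zeta$ with matrix $\mathcal B_j=n_j^{-1}\mathcal A_j^\top(I_{n_j}\otimes B)\mathcal A_j$, and
\begin{equation}\label{eq:B}
\|\mathcal B_j\|_F\leq C\|B\|_F\,n_j^{-1/2},\qquad \|\mathcal B_j\|\leq C\|B\|_F\,n_j^{-1}.
\end{equation}
Truncating $\zeta$ and applying Fatou's lemma, we get
\begin{equation}\label{eq:hw}
\|\tr(BV_j)\|_{L^q}\leq C\|B\|_F\big(\sqrt{q/n_j}+q/n_j\big).
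\end{equation}
Below we repeatedly use that a variable exceeds $e$ times its $L^q$ norm with probability at most $e^{-q}$.

The unit sphere of $\R^p$ has a $1/4$-net of at most $9^p$ points, and $\|V_j\|\leq2\max|u^\top V_ju|$ over this net. For $q=p+x$ we have $9^{p/q}\leq9$, so \eqref{eq:hw} and \eqref{eq:w} give
\[
\big\|\,\|V_j\|\,\big\|_{L^q}\leq C\big(\sqrt{\vartheta2^\nu}+\vartheta2^\nu\big).
\]
Since $\vartheta2^\nu\leq\vartheta_12^{\eta\nu}$, the right-hand side is at most $C\sqrt{\vartheta_1}\,2^{\eta\nu}$, and also at most $C\sqrt\vartheta\,2^{(1+\eta)\nu/2}$. These bounds are summable against $2^{-2\eta\nu}$ and $2^{-3\nu/4}$ respectively. As $\|\E\Sigma_j-G\|\leq C2^{-j\beta'}$, Minkowski's inequality gives the first two claims.

For $k=0,1$ and $1\leq q\leq2(p+x)$, summing \eqref{eq:hw} over the scales gives
\begin{equation}\label{eq:hw2}
\|\tr(B\bar V_k)\|_{L^q}\leq C\|B\|_F\big(\sqrt{q/n}+(1+J)^2q/n\big)\leq C\|B\|_F\sqrt{q/n},
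\end{equation}
because $\vartheta(1+J)^4\leq C$. Each coordinate of $z$ and each entry of $\bar V_0$ has this form with $\|B\|_F\leq\kappa_0$. For the third claim, take $q=x+1$ and apply Minkowski's inequality to $\sum_\ell z_\ell^2$ in $L^{q/2}$. For the fourth, take $q=x+2\log(2p)$ and a union bound over $p+p^2\leq(2p)^2$ variables. Each claim fails with probability at most $e^{-x}$.
\end{proof}

\section{Global study of the criterion}\label{app:global}

The arguments of this appendix are deterministic. For $\delta\in\R^p$ let
\[
A_k(\delta)=\sum_jw_jt_j^k\diag(e^{-t_j\delta})\,\Sigma_j\,\diag(e^{-t_j\delta}),\qquad F(\delta)=\log\det A_0(\delta).
\]
We write $A_k^0$ and $F^0$ for the same quantities with every $\Sigma_j$ replaced by $G$. Since
\begin{equation}\label{eq:GA}
\hat G(d^0+\delta)=\diag(2^{-\mj\delta})\,A_0(\delta)\,\diag(2^{-\mj\delta}),
\end{equation}
the difference $R(d^0+\delta)-F(\delta)$ does not depend on $\delta$.

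\subsection{Localisation of the estimate}

\begin{prop}\label{prop:loc}
There are a constant $\eta\in(0,1/8]$ and a compact interval $\cI\subset[-C,C]$ containing $0$ such that
\begin{equation}\label{eq:decay}
w_je^{-2t_js}\leq C2^{-4\eta\nu}\qquad(s\in\cI,\ j_0\leq j\leq j_1).
\end{equation}
If $\epsilon_{2\eta}\leq c$, then $F$ is finite, attains its minimum on $\R^p$, and has all its minimisers in $\cI^p$.
\end{prop}

\begin{proof}
For an integer $\nu_0\geq2$ to be chosen, put $\eta=1/(4\nu_0)$ and
\[
\varphi(s)=\sum_{j:\,\nu\leq\nu_0}w_je^{-2t_js},\qquad \cI=\{s:\varphi(s)\leq4\kappa_0^2\}.
\]
The function $\varphi$ is convex and $\varphi(0)\leq1$, so $\cI$ is a closed interval containing $0$. Let $s\in\cI$. There are three cases.
\begin{itemize}
\item $s<0$ and $J>\nu_0$. Put $s_*=-(1-1/\nu_0)/2$. By \eqref{eq:w}, each term $w_j2^{(j-\mj)(1-1/\nu_0)}$ of $\varphi(s_*)$ is at least a constant $c_T>0$ depending only on $T$. We fix $\nu_0>4\kappa_0^2/c_T$. Then $s_*\notin\cI$, so $s>s_*$, and $w_je^{-2t_js}\leq C2^{-\nu}2^{\nu(1-1/\nu_0)}=C2^{-4\eta\nu}$.
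\item $s<0$ and $J\leq\nu_0$. Every $w_je^{-2t_js}$ is at most $4\kappa_0^2\leq8\kappa_0^22^{-4\eta\nu}$. Taking $j=j_1$, with $w_{j_1}\geq c2^{-\nu_0}$ and $t_{j_1}\geq w_{j_0}\log2$, gives $|s|\leq C$.
\item $s\geq0$. We have $w_{j_0}e^{-2t_{j_0}s}\leq4\kappa_0^2$ and $t_{j_0}\leq-c$. Hence $s\leq C$, and $w_je^{-2t_js}\leq w_je^{-2t_{j_0}s}\leq C2^{-\nu}$.
\end{itemize}
This proves the first assertion.

If $\epsilon_{2\eta}$ is small enough, then $\Sigma_j\succeq(2\kappa_0)^{-1}I_p$ for $\nu\leq\nu_0$, and $\|A_0(0)\|\leq2\kappa_0$. The other matrices $\Sigma_j$ are positive semi-definite, so
\begin{equation}\label{eq:lowA}
A_0(\delta)\succeq(2\kappa_0)^{-1}\diag(\varphi(\delta))\qquad\text{for all }\delta\in\R^p .
\end{equation}
Thus $F$ is finite and continuous.

For a positive definite matrix $A$, let $A^{(\ell)}$ be obtained by deleting row and column $\ell$. The Schur complement formula reads
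\[
\det A/\det A^{(\ell)}=\min\{u^\top Au:u_\ell=1\}.
\]
Let $\delta'$ be $\delta$ with its $\ell$-th coordinate replaced by $0$. Then $A_0(\delta)^{(\ell)}=A_0(\delta')^{(\ell)}$. For $A_0(\delta)$ the above minimum is at least $\varphi(\delta_\ell)/(2\kappa_0)$, by \eqref{eq:lowA}. For $A_0(\delta')$ it is at most $A_0(\delta')_{\ell\ell}=A_0(0)_{\ell\ell}\leq2\kappa_0$. Hence
\[
F(\delta)-F(\delta')\geq\log\big(\varphi(\delta_\ell)/(4\kappa_0^2)\big),
\]
which is positive if $\delta_\ell\notin\cI$. Setting to zero, one at a time, the coordinates outside $\cI$ therefore decreases $F$ strictly and ends in the compact set $\cI^p$.
\end{proof}

The first case keeps the estimate above $d^0-1/2$, a step that also occurs in \citet{MRT08} and \citet{AG16}. The constant $\eta$ is now fixed. Note that $\epsilon\leq\epsilon_{2\eta}$.

\subsection{Derivatives of the criterion}

Let $u\in\R^p$ and $U=\diag(u)$. The derivative of $A_k$ in the direction $u$ is $-(UA_{k+1}+A_{k+1}U)$. Consequently
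\begin{align}
\nabla F&=-2\dg(A_0^{-1}A_1),\label{eq:grad}\\
(\nabla^2F)u&=2\dg\big(A_0^{-1}(UA_2+A_2U)-A_0^{-1}(UA_1+A_1U)A_0^{-1}A_1\big).\label{eq:hess}
\end{align}
The same formulas hold for $F^0$. For any matrices $B$ and $B'$,
\begin{equation}\label{eq:had}
\dg(BUB')=(B\circ B'^\top)u,\qquad \|B\circ B'^\top\|_\infty\leq\|B\|\,\|B'\|,
\end{equation}
where the inequality is Cauchy--Schwarz applied to each row. As $A_0^0(0)=G$, $A_1^0(0)=0$ and $A_2^0(0)=vG$, we find $\nabla F^0(0)=0$ and $\nabla^2F^0(0)=2vQ$.

Let $\cI_+=\cI+[-\eta/2,\eta/2]$.

\begin{prop}\label{prop:hess}
Suppose that $\epsilon_{2\eta}\leq c$. For $\delta,\delta'\in\cI_+^p$ and $k\leq2$, we have $\|A_k(\delta)\|+\|A_0(\delta)^{-1}\|\leq C$ and
\[
\|A_k(\delta)-A_k^0(\delta')\|+\|\nabla^2F(\delta)-\nabla^2F^0(\delta')\|_\infty\leq C\big(\epsilon_{2\eta}+|\delta-\delta'|_\infty\big).
\]
If $|\delta|_\infty\leq\eta/2$, then $\epsilon_{2\eta}$ can be replaced by $\epsilon$ in this bound.
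\end{prop}

\begin{proof}
On $\cI_+^p$, inequality \eqref{eq:decay} gives $w_j\|\diag(e^{-t_j\delta})\|^2\leq C2^{-3\eta\nu}$. Also $|t_j|\leq C(1+\nu)$. Hence, for $k\leq3$,
\[
\|A_k^0(\delta)\|\leq C,\qquad \|A_k(\delta)-A_k^0(\delta)\|\leq C\epsilon_{2\eta}.
\]
If $|\delta|_\infty\leq\eta/2\leq1/16$, then $w_j\|\diag(e^{-t_j\delta})\|^2\leq C2^{-7\nu/8}$, and the second bound becomes $C\epsilon$. The bound on $A_{k+1}^0$ gives $\|A_k^0(\delta)-A_k^0(\delta')\|\leq C|\delta-\delta'|_\infty$.

By \eqref{eq:lowA}, which also holds for $A_0^0$, the inverses of $A_0$ and $A_0^0$ are bounded on $\cI_+^p$. So $A_0(\delta)^{-1}-A_0^0(\delta')^{-1}$ obeys the same bound as $A_0(\delta)-A_0^0(\delta')$. Finally, \eqref{eq:hess} is a sum of four terms $\pm2\dg(BUB')$, where $B$ and $B'$ are products of at most two of $A_0^{-1},A_1,A_2$. Replacing one factor at a time and using \eqref{eq:had} gives the bound on the Hessians.
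\end{proof}

\subsection{Quadratic growth}

\begin{prop}\label{prop:growth}
There are constants $c_1,c_2>0$ such that, if $\epsilon_{2\eta}\leq c_1$ and $|\delta^*|_\infty\leq c_1$, then for all $\delta\in\cI^p$
\[
F(\delta)-F(\delta^*)\geq\nabla F(\delta^*)^\top(\delta-\delta^*)+c_2|\delta-\delta^*|_2^2 .
\]
\end{prop}

\begin{proof}
Take $c_1\leq\eta/2$ and put $u=\delta-\delta^*$. For $0\leq s\leq1$, both $su$ and $\delta^*+su$ lie in $\cI_+^p$.

We have $A_0^0(u)=G\circ B$, where $B_{\ell m}=\sum_jw_je^{-t_j(u_\ell+u_m)}$ is positive semi-definite. As in \citet{AG16}, we apply Oppenheim's inequality $\det(G\circ B)\geq\det(G)\prod_\ell B_{\ell\ell}$ \citep[Section~7.8]{HJ}. Since $\sum_jw_jt_j=0$,
\[
B_{\ell\ell}-1=\sum_jw_j\big(e^{-2t_ju_\ell}-1+2t_ju_\ell\big).
\]
All the terms are non-negative, and the one with $j=j_0$ is at least $cu_\ell^2$ because $|u_\ell|\leq C$. Therefore $F^0(u)-F^0(0)\geq2c_2|u|_2^2$ for a constant $c_2>0$.

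The function $s\mapsto F(\delta^*+su)-F^0(su)$ has derivative $\nabla F(\delta^*)^\top u$ at $0$. For symmetric matrices $\|\cdot\|\leq\|\cdot\|_\infty$, so by Proposition~\ref{prop:hess} its second derivative is bounded in absolute value by $Cc_1|u|_2^2$ on $[0,1]$. Taylor's formula gives the result once $Cc_1\leq2c_2$.
\end{proof}

\section{Rate of convergence}\label{app:rate}

\subsection{A deterministic expansion}

Write $\hat\delta=\hat d-d^0$, $\tilde\delta=\tilde d-d^0$ and $r'=|z|_\infty+|\bar V_0|_{\max}+2^{-j_0\beta}+\epsilon^2$.

\begin{prop}\label{prop:det}
Suppose that $\epsilon_{2\eta}+2^{-j_0}\leq c$.
\begin{enumerate}
\item[(i)] Every minimiser satisfies $|\hat\delta|_2\leq C|z|_2+C\sqrt p\,(2^{-j_0\beta'}+\epsilon^2)$.
\item[(ii)] Under (H), the minimiser is unique and $|\hat\delta-b-Z|_\infty\leq C(2^{-j_0\beta}+\epsilon^2)$.
\item[(iii)] Under (H) and (P), $|\hat b-b|_\infty\leq C2^{-j_0}\epsilon$ and $|\tilde\delta-Z|_\infty\leq C(2^{-j_0\beta}+\epsilon^2)$. Moreover
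\[
|\tilde\delta|_\infty+|\tilde\rho-\rho|_{\max}\leq Cr',\qquad |\tilde\Omega-\Omega|_{\max}\leq Cj_0r'e^{Cj_0r'}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Proposition~\ref{prop:cov} gives
\begin{equation}\label{eq:A0}
A_0(0)=G+\tau_0G_1+\bar V_0+O(2^{-j_0\beta}),\qquad A_1(0)=\tau_1G_1+\bar V_1+O(2^{-j_0\beta}).
\end{equation}
By Proposition~\ref{prop:hess}, $\|A_1(0)\|+\|A_0(0)^{-1}-G^{-1}\|\leq C\epsilon$. Hence \eqref{eq:grad} yields $|\nabla F(0)|_\infty\leq C\epsilon$ and
\begin{equation}\label{eq:score}
\big|\tfrac12\nabla F(0)+z+\tau_1\dg(G^{-1}G_1)\big|_\infty\leq C(2^{-j_0\beta}+\epsilon^2).
\end{equation}

(i) A minimiser lies in $\cI^p$ and satisfies $F(\hat\delta)\leq F(0)$. Proposition~\ref{prop:growth} with $\delta^*=0$ gives $c_2|\hat\delta|_2\leq|\nabla F(0)|_2$. We conclude by \eqref{eq:score}.

(ii) We construct a critical point by a fixed-point argument in the supremum norm, a device used for log-determinant criteria by \citet{RWRY}. Let
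\[
\Phi(\delta)=\delta-(2vQ)^{-1}\nabla F(\delta).
\]
By (H), $|\Phi(0)|_\infty\leq C_1\epsilon$ for a constant $C_1$. The Jacobian of $\Phi$ is $(2vQ)^{-1}(\nabla^2F^0(0)-\nabla^2F(\delta))$. On the cube $|\delta|_\infty\leq2C_1\epsilon$, its $\|\cdot\|_\infty$ norm is at most $C\epsilon\leq1/2$, by Proposition~\ref{prop:hess}. So $\Phi$ is a contraction of this cube into itself, and its fixed point $\delta^*$ satisfies $\nabla F(\delta^*)=0$.

By Proposition~\ref{prop:growth}, $F(\delta)>F(\delta^*)$ for every $\delta\in\cI^p$ other than $\delta^*$. By Proposition~\ref{prop:loc}, $\delta^*$ is then the unique minimiser on $\R^p$. Since $\hat\delta=\Phi(\hat\delta)$, we obtain
\begin{equation}\label{eq:fix}
|\hat\delta|_\infty\leq C\epsilon,\qquad \big|\hat\delta+(2vQ)^{-1}\nabla F(0)\big|_\infty\leq C\epsilon|\hat\delta|_\infty .
\end{equation}
Together with \eqref{eq:score} and (H), this proves (ii).

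(iii) The matrix $A^{-1}\circ A$ is unchanged when $A$ is multiplied on both sides by the same invertible diagonal matrix. So $\hat P=A_0(\hat\delta)^{-1}\circ A_0(\hat\delta)$, by \eqref{eq:GA}. Proposition~\ref{prop:hess} and \eqref{eq:fix} give $\|A_0(\hat\delta)-G\|\leq C\epsilon$. By \eqref{eq:had}, $\|P\|_\infty\leq\kappa_0^2$ and $\|\hat P-P\|_\infty\leq C\epsilon$. A Neumann series then gives $\|(I_p+\hat P)^{-1}-Q^{-1}\|_\infty\leq C\epsilon$.

The pairs $(d^0_\ell,d^0_m)$ allowed by (W5) and (P) form a compact set. On a fixed neighbourhood of it, $g_0$, $1/g_0$ and $g_1$ are bounded and Lipschitz. Moreover
\[
(G^{-1}G_1)_{\ell\ell}=\sum_mP_{\ell m}\frac{g_1}{g_0}(d^0_\ell,d^0_m).
\]
Comparing $\hat b$ and $b$ factor by factor gives $|\hat b-b|_\infty\leq C|\tau_1|\epsilon\leq C2^{-j_0}\epsilon$. Since $2^{-j_0}\epsilon\leq2^{-j_0\beta}+\epsilon^2$, both bounds on $\tilde\delta$ follow from (ii).

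By \eqref{eq:A0}, $r'\leq C(\epsilon+2^{-j_0\beta'})$, so $r'$ is small and $\tilde\delta\in\cI_+^p$. As $A_1$ is bounded on $\cI_+^p$, we have $\|A_0(\tilde\delta)-A_0(0)\|\leq Cr'$. Then \eqref{eq:A0} gives
\[
A_0(\tilde\delta)_{\ell m}=\Omega_{\ell m}(g_0+\tau_0g_1)(d^0_\ell,d^0_m)+O(r').
\]
Since $\tau_0$ is small, $|g_0+\tau_0g_1|$ is bounded below on the above neighbourhood. With \eqref{eq:GA} we arrive at
\[
\tilde\Omega_{\ell m}=2^{-\mj(\tilde\delta_\ell+\tilde\delta_m)}\big(\Omega_{\ell m}+O(r')\big).
\]
The power of $2$ cancels in $\tilde\rho_{\ell m}$, and $\Omega_{\ell\ell}\geq\kappa^{-1}$, which gives the bound on $\tilde\rho$. The bound on $\tilde\Omega$ follows from $\mj\leq Cj_0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:fixed} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Condition (H) holds with $h=\sqrt p$, and (C) gives $\E\|V_j\|\leq Cn_j^{-1/2}$. Since $n_j^{-1/2}\leq n_j^{-\eta}\leq C2^{\eta\nu}n^{-\eta}$, we have $\E\epsilon_{2\eta}\leq C(n^{-\eta}+2^{-j_0\beta'})\to0$. So Proposition~\ref{prop:det} applies with probability tending to one.

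From $n_j^{-1/2}\leq C2^{\nu/2}n^{-1/2}$ we get $\epsilon=O_\P(n^{-1/2}+2^{-j_0\beta'})$ and $\|\bar V_k\|=O_\P(n^{-1/2})$. As $2\beta'\geq\beta$, it follows that $r'=O_\P(r_N)$, which gives all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta$ from Proposition~\ref{prop:loc}, and work on the event of Proposition~\ref{prop:prob}. If $c$ in \eqref{eq:dim} is small enough, Propositions~\ref{prop:loc} and~\ref{prop:det} apply. Since $2\beta'\geq\beta$, we have $\epsilon^2\leq C(2^{-j_0\beta}+(p+x)/n)$. Since $x/n\leq\sqrt{x/n}$, we have $r'\leq Cr$. Statements (i)--(iii) now follow from the corresponding parts of Proposition~\ref{prop:det} and the bounds on $z$.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:rate} and~\ref{cor:clt}}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
The choice of $j_0$ gives $2^{-j_0\beta}\asymp\sqrt{\log(2p)/n}\asymp r_N^*\to0$ and $j_0\asymp\log(1/r_N^*)$. If $p=O(N^{\beta/(1+2\beta)})$, then $p/n\asymp p(r_N^*)^2/\log(2p)=O(r_N^*)$. Apply Theorem~\ref{thm:main} with $x$ a large constant.

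Every pair of components satisfies (M1), (M2), (W5), (S) and (P) with the same constants, and (H) with $h=\sqrt2$. For the last assertion, apply the theorem to each pair with $x=x_0+2\log p$ and $x_0$ a large constant, and take a union bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
Theorem~\ref{thm:main}(iii), with $x\to\infty$ slowly enough, gives $\sqrt n(\tilde d_\ell-d^0_\ell-Z_\ell)=o_\P(1)$.

Let $e_\ell$ be the $\ell$-th basis vector and $B=\diag(Q^{-1}e_\ell)G^{-1}$. Then $Z_\ell=v^{-1}\tr(B\bar V_1)$ and $\|B\|_F\leq\kappa_0$. Thus $\sqrt nZ_\ell$ is a centred Gaussian quadratic form, with the law of $\sum_i\mu_i(\zeta_i^2-1)$ for independent standard normal $\zeta_i$. Summing \eqref{eq:B} over the scales gives $\sum_i\mu_i^2\leq C$ and $\max_i|\mu_i|\leq C(1+J)^2/\sqrt n$. The latter tends to $0$, because $2^J\leq Cn$. The logarithm of the characteristic function at $y$ is therefore $-y^2\sum_i\mu_i^2+o(1)$, and $2\sum_i\mu_i^2=n\Var(Z_\ell)$.
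\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

We use the following consequence of \citet[Theorems~2.2 and~2.5]{T09}. If the Kullback--Leibler divergences of $\P_1,\dots,\P_p$ from $\P_0$ are at most $\log(2p)/20$, then every test between $\P_0,\dots,\P_p$ has an error probability of at least $1/10$ under one of them.

Let $\P_0$ be the law of standard Gaussian white noise, for which $d^0=0$ and $\Omega=I_p$. For a small constant $c_0$, put
\[
\theta=\big(c_0\log(2p)/N\big)^{1/(1+2\beta)},\qquad a=\beta L\theta^\beta/2,\qquad s(\lambda)=|1-e^{-\ii\lambda}|.
\]
Under $\P_\ell$ the components remain independent, and only the $\ell$-th is changed. Its spectral density becomes $f_1/(2\pi)$, where $f_1=\max\{1,(\theta/s)^{2a}\}$. Then $d^0_\ell=a$, $S_{\ell\ell}=\max(s,\theta)^{2a}$ and $\Omega_{\ell\ell}=\theta^{2a}$.

We have $y^q-1\leq qy$ for $y\geq1$ and $0\leq q\leq1$. For large $N$ this gives
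\[
0\leq S_{\ell\ell}(\lambda)-\Omega_{\ell\ell}\leq\frac{2a}\beta\Big(\frac{s}\theta\Big)^\beta\leq L|\lambda|^\beta,\qquad
0\leq f_1-1\leq8a\Big(\frac\theta s\Big)^{1/4}1_{\{s\leq\theta\}} .
\]
Also $a\to0$, $\theta^{2a}\to1$ and $Q=2I_p$. Hence all these laws belong to $\mathcal P_p$ for large $N$.

Under $\P_\ell$, the $N$ observations of component $\ell$ have covariance matrix $I_N+\Pi$, where $\Pi\succeq0$ is the Toeplitz matrix of $f_1-1$. By Parseval's identity and $s\geq2|\lambda|/\pi$, the divergence from $\P_0$ is
\[
\tfrac12\big(\tr\Pi-\log\det(I_N+\Pi)\big)\leq\tfrac14\tr\Pi^2\leq\frac N{8\pi}\int_{-\pi}^\pi(f_1-1)^2\leq CNa^2\theta\leq Cc_0\log(2p).
\]
Choose $c_0$ so that $Cc_0\leq1/20$.

The $p+1$ memory vectors are at mutual distance $a\asymp r_N^*$. The $p+1$ matrices $\Omega$ are at mutual distance $1-\theta^{2a}\sim2a\log(1/\theta)\asymp r_N^*\log(1/r_N^*)$. The test that selects the parameter nearest to the estimator gives both bounds. \qed

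\section{Proofs of Propositions~\ref{prop:phase} and~\ref{prop:pn}}

\begin{proof}[Proof of Proposition~\ref{prop:phase}]
The diagonal of $G_1$ is zero. So both coordinates of $\dg(G^{-1}G_1)$ equal $-\Omega_{12}^2(g_0g_1)(d^0_1,d^0_2)/\det G$, which is negative. Since $Q^{-1}\mathbf 1=\mathbf 1/2$, the claim on $b$ follows from \eqref{eq:w}. The rest follows from Theorem~\ref{thm:fixed}, with $r_N\asymp N^{-2/5}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pn}]
Put $g=K(2d)$. Here $G=gI_p$, $G_1=0$, $Q=2I_p$ and $b=0$.

\smallskip\noindent\textsc{Step 1: second-order expansion.}
Proposition~\ref{prop:prob} gives $\epsilon=O_\P(\sqrt{p/n})$, and by \eqref{eq:A0} the norms $\|\bar V_0\|$ and $\|\bar V_1\|$ obey the same bound. By Proposition~\ref{prop:det}(iii), $|\hat b|_\infty=o_\P(p/n)$, so it is enough to treat $\hat d$.

Theorem~\ref{thm:main} gives $|\hat\delta|_\infty=o_\P(\sqrt{p/n})$. Then \eqref{eq:fix}, \eqref{eq:grad} and \eqref{eq:A0} yield
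\begin{equation}\label{eq:second}
\hat\delta_1=\frac{(A_0(0)^{-1}A_1(0))_{11}}{2v}+o_\P(p/n)=Z_1-\frac{(\bar V_0\bar V_1)_{11}}{2vg^2}+o_\P(p/n).
\end{equation}

Let $y_m\in\R^n$ collect the $m$-th coordinates of all the $Y_{j,k}$. These vectors are independent with a common law $\mathcal N(0,\Gamma)$. The two diagonal blocks of $\Gamma$ are bounded by Proposition~\ref{prop:cov}, so $\|\Gamma\|\leq C$. Let $\mathcal T$ be the diagonal matrix with entry $t_j$ at position $(j,k)$. By \eqref{eq:hw2}, $(\bar V_0)_{11}(\bar V_1)_{11}=O_\P(1/n)$, so
\[
(\bar V_0\bar V_1)_{11}=\frac1{n^2}\sum_{m=2}^p(y_1^\top y_m)(y_m^\top\mathcal Ty_1)+O_\P(1/n).
\]
Given $y_1$, the summands are independent, with mean $y_1^\top\Gamma\mathcal Ty_1$ and variance at most $C|y_1|_2^4=O_\P(n^2)$. Moreover $y_1^\top\Gamma\mathcal Ty_1=\tr(\mathcal T\Gamma^2)+O_\P(\sqrt n)$. As $p\to\infty$,
\begin{equation}\label{eq:VV}
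(\bar V_0\bar V_1)_{11}=\frac pn\Big(\frac{\tr(\mathcal T\Gamma^2)}n+o_\P(1)\Big).
\end{equation}

\smallskip\noindent\textsc{Step 2: the limit of the trace.}
For $u=0,1$, formula \eqref{eq:covW} shows that the covariance between the first coordinates of $Y_{j,k}$ and $Y_{j+u,k'}$ is $a_u^{(j)}(k-2^uk')$, where
\[
a_u^{(j)}(k)=\frac{2^{u(1/2-d)}}{2\pi}\int e^{\ii k\xi}\,\big|2^j(1-e^{-\ii2^{-j}\xi})\big|^{-2d}\,U_j(\xi)\overline{U_{j+u}(2^u\xi)}\,d\xi .
\]
By \eqref{eq:U}, the function multiplying $e^{\ii k\xi}$ is bounded by $C\omega$ and tends to $\Psi_u(\xi)=|\xi|^{-2d}\hat\psi(-\xi)\hat\psi(2^u\xi)$. Its $2\pi$-periodisation therefore converges boundedly. By Parseval's identity, $a_u^{(j)}$ converges in $\ell^2(\Z)$ to a sequence $a_u$, and $a_1$ is the sequence of Section~\ref{sec:ex}.

Let $\Gamma_{00}$, $\Gamma_{01}$, $\Gamma_{11}$ be the blocks of $\Gamma$ for the scales $j_0$ and $j_1$. Then
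\[
\tr(\mathcal T\Gamma^2)=t_{j_0}\|\Gamma_{00}\|_F^2+t_{j_1}\|\Gamma_{11}\|_F^2+(t_{j_0}+t_{j_1})\|\Gamma_{01}\|_F^2 .
\]
A given lag occurs at most $n_{j_0}$ times in $\Gamma_{00}$ and at most $n_{j_1}$ times in each of the other two blocks. For a fixed lag, these counts are attained up to $O(1)$. Hence $\|\Gamma_{00}\|_F^2/n_{j_0}$ and $\|\Gamma_{11}\|_F^2/n_{j_1}$ tend to $|a_0|_2^2$, and $\|\Gamma_{01}\|_F^2/n_{j_1}$ tends to $|a_1|_2^2$. Also
\[
(w_{j_0},w_{j_1})\to(\tfrac23,\tfrac13),\qquad (t_{j_0},t_{j_1})\to(-\tfrac13,\tfrac23)\log2,\qquad v\to\tfrac29(\log2)^2 .
\]
The terms in $a_0$ cancel, and $\tr(\mathcal T\Gamma^2)/n\to|a_1|_2^2\log(2)/9$. With \eqref{eq:second} and \eqref{eq:VV}, this is the stated expansion.

\smallskip\noindent\textsc{Step 3: positivity.}
Suppose that $a_1=0$. Then $\Psi_1(\xi)=-\sum_{l\neq0}\Psi_1(\xi+2\pi l)$ for $0<|\xi|<\pi$. Since $\psi$ has compact support, $\hat\psi$ equals its own convolution with a Schwartz function. So all its derivatives are $O((1+|\xi|)^{-\alpha})$. As $2d+2\alpha>1$, the sum over $l\neq0$ is $C^\infty$ on $(-\pi,\pi)$.

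On the other hand, $\hat\psi$ is entire and vanishes at $0$ to a finite order $M'$. Thus $\Psi_1(\xi)$ is $|\xi|^{2M'-2d}$ times an analytic function that does not vanish at $0$. Since $2M'-2d$ is not an even integer, $\Psi_1$ has no $C^\infty$ extension to $0$. This contradiction shows that $\gamma_d>0$.
\end{proof}

\end{document}
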